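\documentclass[prl,onecolumn,tightenlines]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}
\title{Origin and limits of the diverging barrier for magnetic relaxation in frozen ferrofluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigorous bounds on the effective relaxation barrier $U(M)$ are derived for randomly placed two-state nanoparticles with the full dipole-dipole interaction. In a dilute or weakly coupled sample, a logarithmic barrier $U_c\ln(1/M)$ with $U_c>k_BT$ occurs if and only if the single-particle barriers have an exponential tail of width $U_c$. The interaction can neither create this law nor change its coefficient, but it produces a divergence of its own. The largest barrier that $n$ dipoles can build is subextensive, yet grows at least as $n^{7/9}$, up to logarithms. With the same accuracy, the collective barrier of a cold dilute ferrofluid grows at least as $[\ln(1/M)]^{7/9}$. This exceeds the $[\ln(1/M)]^{2/3}$ law of rare-region theory.
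\end{abstract}

\maketitle

Magnetic relaxation in a frozen ferrofluid is much slower than exponential, and the part played by dipolar forces has long been debated. Early models predicted that these forces raise \cite{dormann} or lower \cite{morup} the energy barriers. Later calculations are perturbative or of mean-field type \cite{dejardin,ivanov}, or treat small clusters and chains \cite{hovorka,ledue}. Power-law decay has been found in simulations \cite{ulrich,iglesias} and in experiments \cite{chen}. None of these approaches controls arbitrarily long times, when rare groups of close particles may dominate. For short-range forces this regime is understood. A compact group of $n$ spins has probability $e^{-cn}$ and a domain-wall barrier of order $n^{2/3}$, which gives the decay $\exp[-c(\ln t)^{3/2}]$ \cite{rsp,cesi}. Rare regions have also been invoked for dilute dipolar magnets \cite{biltmo}, but the short-range theorems do not cover a $1/r^3$ interaction.

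A convenient measure of the slowing down is the effective barrier $U(M)$, defined through the decay of the irreversible magnetization $M$ \cite{prozorov99}:
\begin{equation}
\frac{dM}{dt}=-\frac{M}{t_e},\qquad t_e=\tau_0\,e^{U(M)/k_BT}.
\label{def}
\end{equation}
The rare-region law corresponds to $U\propto[\ln(1/M)]^{2/3}$. Prozorov, Prozorov and Snezhko \cite{source} fitted their data on $\mathrm{Fe_2O_3}$ colloids by $U=U_c\ln(M_c/M)$ with $U_c\approx315$~K. They proposed self-organized criticality as the cause and left the microscopic analysis open. For independent particles it is elementary that an exponential distribution of barriers gives the same law, as in trap models \cite{bouchaud}. The open question is what the interaction does to $U(M)$.

In this work the question is addressed in the two-state model, with no truncation of the interaction. Particle $i$ has the moment $\mu\sigma_i\mathbf n_i$, where $\sigma_i=\pm1$, and the centers are at least a distance $a$ apart. Lengths are measured in units of $a$ and energies in units of $E_d=\mu^2/a^3$, and $\beta=E_d/k_BT$. The energy is
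\begin{equation}
E(\sigma)=-\sum_{i<j}J_{ij}\sigma_i\sigma_j,\qquad
J_{ij}=\frac{3(\mathbf n_i\cdot\hat{\mathbf r}_{ij})(\mathbf n_j\cdot\hat{\mathbf r}_{ij})-\mathbf n_i\cdot\mathbf n_j}{r_{ij}^3}.
\end{equation}
Moment $i$ flips at the rate $(2\tau_i)^{-1}\exp(-\beta\sigma_i\sum_jJ_{ij}\sigma_j)$, with $\tau_i=\tau_0e^{\beta U_i}$. The anisotropy barriers $U_i\ge0$ have an arbitrary common distribution, and the axes $\mathbf n_i$ are isotropic. All of these are independent of each other and of the positions. The centers form a frozen hard-sphere gas of activity $\phi$, which is the number density in the dilute limit. The sample has thickness $D\ge2$, any lateral size, and $N$ particles on average. Angular brackets denote thermal averages and an overbar denotes the disorder average. The letters $c$ and $C$ stand for positive constants that may change from line to line.

Let $m=\sum_i\mu_i\sigma_i$, with $\mu_i=\mathbf n_i\cdot\mathbf e_3$. After a weak field is removed, the magnetization in units of its Curie value is
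\begin{equation}
M(t)=\frac3N\,\overline{\langle m(0)m(t)\rangle}=\int e^{-\lambda t}\,d\nu(\lambda).
\end{equation}
Here $\nu$ is a positive measure by detailed balance, and $\chi=M(0)$ is the reduced static susceptibility. A sample is called \emph{dilute} if
\begin{equation}
\epsilon\equiv\beta\phi\ln D\le\epsilon_0,
\end{equation}
where $\epsilon_0$ is a small numerical constant. This allows any temperature, so close particles may be strongly coupled. A sample is called \emph{weakly coupled} if $\beta<1/24$, whatever its concentration and size.

There are two main results. First, for a dilute or weakly coupled sample and any $U_c>k_BT$,
\begin{equation}
U(M)=U_c\ln\frac1M+O(1)\quad\Longleftrightarrow\quad \mathrm{Prob}(U_i>x)\asymp e^{-x/U_c},
\label{iff}
\end{equation}
as $M\to0$ and $x\to\infty$. The sign $\asymp$ means that the ratio stays between positive constants. The constants on each side are controlled by those on the other and by $U_c$, $T$ and $\chi$, regardless of the sample size.

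Second, for a dilute sample of identical particles, $U_i=U_0$,
\begin{equation}
\frac{y^{7/9}}{\ln^4y}\;\le\;U(M)-U_0\;\le\;\frac1\beta\ln\frac8M+B\Big(\Big\lceil\log_2\frac8M\Big\rceil\Big),
\qquad y=\frac{\ln M}{\ln\phi}.
\label{coll}
\end{equation}
The upper bound needs no further condition. The lower bound holds in a cube of side $D$ with $\beta\ge C\ln D$, over the whole range $C\le y\le D^3$. The function $B(n)$ is the largest barrier of $n$ dipoles. It is defined as the least number such that any state of any arrangement of at most $n$ particles can be reversed, flipping each moment once, without exceeding its initial energy by more than $B(n)$. For large $n$ it obeys
\begin{equation}
\frac{n^{7/9}}{\ln^3n}\le B(n)\le\frac{Cn}{(\ln n)^{1/3}}.
\label{B}
\end{equation}

The link between these statements is a comparison with independent particles at all frequencies. Define
\[
R(\omega)=\omega\int_0^\infty e^{-\omega t}M\,dt=\int\frac{\omega\,d\nu(\lambda)}{\omega+\lambda}.
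\]
Without interaction it equals $R_0(\omega)=\overline{b_j}$, where $b_j=\omega\tau_j/(1+\omega\tau_j)$. With interaction,
\begin{align}
R&\ge\frac{\chi^2R_0}{1+(\chi-1)R_0}&&\text{(any sample)},\label{low}\\
R(\omega)&\le\sum_{n\ge1}(C\epsilon)^{n-1}R_0\big(\omega e^{\beta B(n)}\big)&&\text{(dilute)},\label{dil}\\
R&\le2R_0/(1-24\beta)^2&&\text{(weakly coupled)}.\label{weak}
\end{align}
These three inequalities are derived first. The upper bound on $B(n)$ then gives Eq.~(\ref{iff}) and the upper bound in Eq.~(\ref{coll}). The two lower bounds, which need an explicit construction, come last.

Let $\rho(\sigma)$ be the Gibbs probability, $\sigma^j$ the state with moment $j$ flipped, and
\[
\mathcal D_j(f)=\frac1{4\tau_j}\sum_\sigma\sqrt{\rho(\sigma)\rho(\sigma^j)}\,\big[f(\sigma)-f(\sigma^j)\big]^2 .
\]
The sum $\sum_j\mathcal D_j$ is the quadratic form of the relaxation operator. The variational formula for its resolvent reads
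\begin{equation}
R=\frac3N\,\overline{\sup_f\Big\{2\langle mf\rangle-\langle f^2\rangle-\omega^{-1}\sum_j\mathcal D_j(f)\Big\}}.
\label{var}
\end{equation}
The trial function $f=x\sum_jb_j\mu_j\sigma_j$ has $\mathcal D_j\le x^2b_j^2\mu_j^2/\tau_j$. Since $\rho$ does not depend on the $\tau_j$, averaging gives $R\ge2x\chi R_0-x^2[R_0+(\chi-1)R_0^2]$. Maximizing over $x$ proves Eq.~(\ref{low}). In the other direction, the supremum in Eq.~(\ref{var}) is at most $X_0^2+\sum_jX_j^2$ whenever
\begin{equation}
|\langle mf\rangle|\le X_0\langle f^2\rangle^{1/2}+\sum_jX_j\big[\mathcal D_j(f)/\omega\big]^{1/2}\quad\text{for all }f.
\label{dual}
\end{equation}

For a dilute sample, such an estimate follows by combining the random-cluster representation \cite{es,newman} with the method of canonical paths \cite{sinclair}. Given $\sigma$, join each pair with $J_{ij}\sigma_i\sigma_j>0$ by a bond with probability $1-e^{-2\beta|J_{ij}|}$. Reversing a connected cluster leaves the joint distribution unchanged. Let $q_K$ be the probability that a set $K$ is connected when all its pairs are joined independently with the larger probabilities $1-e^{-4\beta|J_{ij}|}\le8\beta/r_{ij}^3$. It is at most the sum, over the $n^{n-2}$ trees on $K$, of the products of these probabilities, where $n=|K|$. Given one particle, the correlation function of $n-1$ other hard spheres is at most $\phi^{n-1}$. The integral of $r^{-3}$ over the sample, for $r\ge1$, is at most $C\ln D$. Hence, for a particle $j$ at any given position,
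\begin{equation}
\overline{\sum_{K\ni j,\,|K|=n}q_K}\le(C\epsilon)^{n-1}.
\label{tree}
\end{equation}
Moments in different clusters are uncorrelated, so $|\chi-1|\le C\epsilon$.

Let $I_K$ indicate that $K$ is a cluster, and put $m_K=\sum_{j\in K}\mu_j\sigma_j$, so that $m=\sum_KI_Km_K$. Write $\sigma^K$ for $\sigma$ with $K$ reversed. Connect $\sigma$ to $\sigma^K$ by a path along which the internal energy of $K$ rises by at most $B(n)$. A pair without a bond has the statistical weight $e^{-\beta|J_{ij}|}$, which is the smallest value of its Boltzmann factor. No bond leaves a cluster, and therefore
\[
\rho(\sigma)\,\mathrm{Prob}(I_K=1\,|\,\sigma)\le q_K\,e^{\beta B(n)}\rho(\sigma')
\]
for every state $\sigma'$ on the path. A given step is used by at most $2^n$ initial states.

By symmetry, $\langle I_Km_Kf\rangle=\frac12\langle I_Km_K[f(\sigma)-f(\sigma^K)]\rangle$. Split this difference into steps and apply the Schwarz inequality to each, using $\langle I_K\rangle\le q_K$. The result is
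\[
|\langle I_Km_Kf\rangle|\le\kappa_Kq_K\sum_{j\in K}\big[\tau_K\mathcal D_j(f)\big]^{1/2},\qquad
\tau_K=e^{\beta B(n)}\max_{j\in K}\tau_j .
\]
Here $\kappa_K=n2^n$ for $n\ge2$, while for a single particle one may take $\kappa_K=|\mu_j|$.

Now set $b_K=\omega\tau_K/(1+\omega\tau_K)$. Use the last estimate for $\sum_K(1-b_K)I_Km_K$, and the Schwarz inequality for $\sum_Kb_KI_Km_K$, whose terms are orthogonal. This gives Eq.~(\ref{dual}) with
\[
X_0^2=\sum_K\kappa_K^2b_K^2q_K,\qquad X_j=\sum_{K\ni j}\kappa_Kq_K\sqrt{b_K(1-b_K)}.
\]
For overlapping sets, $q_Kq_{K'}\le q_{K\cup K'}$, because increasing events are positively correlated in independent percolation \cite{harris}. Also, $b_K$ increases with $K$, and a set of $n$ particles is a union $K\cup K'$ in at most $3^n$ ways. Thus
\[
X_0^2+\sum_jX_j^2\le\sum_j\mu_j^2b_j+\sum_{|K|\ge2}C^{|K|}q_Kb_K .
\]
The average of $b_K$ over the $U_j$ is at most $nR_0(\omega e^{\beta B(n)})$. Together with Eq.~(\ref{tree}), this proves Eq.~(\ref{dil}).

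The weakly coupled case relies on Onsager's replacement of each dipole by a uniformly magnetized ball of unit diameter \cite{onsager}. Let $\mathbf u(\mathbf x)$ be the resulting magnetization, $\|\cdot\|$ the $L^2$ norm, and $\mathcal P$ the orthogonal projection on gradient fields. For $n$ particles,
\begin{equation}
E=2\pi\|\mathcal P\mathbf u\|^2-4n,\qquad\|\mathbf u\|^2=6n/\pi .
\label{ons}
\end{equation}
The same identity for moments of arbitrary lengths shows that the eigenvalues of $J$ lie in $[-16,8]$. Eldan, Koehler and Zeitouni \cite{ekz} proved that an Ising weight $\exp(\frac12\sigma\cdot\mathsf A\sigma+h\cdot\sigma)$ with $0\le\mathsf A<1$ and any $h$ satisfies
\[
(1-\|\mathsf A\|)\,\mathrm{Var}f\le\sum_j\langle\mathrm{Var}_jf\rangle,
\]
where $\mathrm{Var}_j$ is the variance over $\sigma_j$ with the other moments fixed. Take $\mathsf A=\beta(J+16)$. Then $\mathrm{Var}f\le W\sum_j\langle\mathrm{Var}_jf\rangle$ with $W=1/(1-24\beta)$, and this remains true when any set $S$ of moments is held fixed.

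Put each $j$ into $S$ independently with probability $b_j$, and write $\langle\cdot\rangle_S$ for the thermal average with $S$ fixed. The part $\langle m\rangle_S$ of $m$ supplies $X_0^2$, equal to its mean square. Once the $U_j$ are averaged out, $S$ is a random set of density $p=R_0$. Let $\mathsf C$ be the covariance matrix of the free moments. The variance inequality gives $\mathsf C\le W\,\mathrm{diag}\,\mathsf C$. Adding $j$ to $S$ raises the mean square of $\langle m\rangle_S$ by $(\mathsf C\mu)_j^2/\mathsf C_{jj}$, and these increments sum to at most $W^2\sum_{j\notin S}\mu_j^2$. The derivative of the mean square in $p$ is the expected sum divided by $1-p$. So the mean of $X_0^2$ is at most $W^2R_0\sum_j\mu_j^2$.

For the remaining part, let $g$ solve $\sum_{j\notin S}(g-\langle g\rangle_j)=m-\langle m\rangle_S$, where $\langle\cdot\rangle_j$ averages over $\sigma_j$ alone. Put $v_j=\langle\mathrm{Var}_jg\rangle$ for $j\notin S$, and $v_j=0$ otherwise. Two uses of the variance inequality give $\sum_jv_j\le W^2\sum_{j\notin S}\mu_j^2$. Since $\langle\mathrm{Var}_jf\rangle\le\tau_j\mathcal D_j(f)$, Eq.~(\ref{dual}) holds with $X_j^2$ equal to the mean of $\omega\tau_jv_j$ over $S$. Given $S$, the $v_j$ do not depend on the $U_j$, and $\omega\tau_j$ has the conditional mean $R_0/(1-R_0)$ for $j\notin S$. The mean of $\sum_jX_j^2$ is therefore also at most $W^2R_0\sum_j\mu_j^2$. This proves Eq.~(\ref{weak}), for any positions that respect the hard core.

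The upper bound on $B(n)$ is obtained by reversing the moments in thin layers parallel to the local magnetization. Such laminates are a standard way of avoiding stray fields \cite{james}. Here the state is arbitrary, so a suitable length scale must be found first. Fix a large integer $k$ and put $\delta=1/k$. The $k^2$ bands of wave numbers $[\delta^4/d,\ \delta^{-3}/d)$, with $d=\delta^{-3-7i}$ and $0\le i<k^2$, are disjoint. One of them carries at most $\delta^2\|\mathbf u\|^2$. For this $d$,
\[
\mathbf u=\mathbf u_<+\mathbf u_>+O(\delta\|\mathbf u\|),
\]
where $\mathbf u_<$ and $\mathbf u_>$ contain the wave numbers below and above the band.

Divide space into cubes of side $\ell=d/\delta^3$, and let $\mathbf u_0$ be the average of $\mathbf u_<$ in each cube. Then $\|\mathbf u_<-\mathbf u_0\|\le\ell\|\nabla\mathbf u_<\|\le\delta\|\mathbf u\|$. Cut each cube into layers of thickness $d$ by planes parallel to its $\mathbf u_0$. By averaging over the offset of the grid, and then over the offsets of the planes, we can arrange that at most $C\delta^2n$ particles lie within $2\delta^2d$ of a face or a plane. Number the layers of each cube modulo $k$. In round $j=1,\dots,k$, visit the cubes one at a time and flip the particles in the layers of class $j$.

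Assume $\ell^3\le\delta^2n$, so that one unfinished cube is negligible. At any stage the magnetization is then $s\mathbf u+O(\delta\|\mathbf u\|)$. Here $s=\pm1$ has period $kd$ across the layers of each cube, and its mean over a period is within $2\delta$ of a number $s_0\in[-1,1]$ common to all cubes. Let $\tilde s$ be $s$ tapered linearly to zero within $\delta^2d$ of the faces and planes. Both $(s-\tilde s)\mathbf u$ and $(s-\tilde s)\mathbf u_0$ have norm $O(\delta\|\mathbf u\|)$. The magnetization is therefore
\[
\mathbf u'=s\mathbf u_0+\tilde s\mathbf u_>+O(\delta\|\mathbf u\|).
\]

In a cube with layer normal $\mathbf e$, the oscillating part of $s\mathbf u_0$ is the curl of $G(\mathbf x\cdot\mathbf e)\,\mathbf u_0\times\mathbf e$, where $|G|\le2kd$. Cutting $G$ off within $kd$ of the faces causes a relative error $C(kd/\ell)^{1/2}=C\delta$. Since $\mathcal P$ annihilates curls, $\mathcal P(s\mathbf u_0)=s_0\mathcal P\mathbf u_<+O(\delta\|\mathbf u\|)$.

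Next write $\mathbf u_>=\nabla\psi+\nabla\times\mathbf w$, with $\|\psi\|,\|\mathbf w\|\le\delta^3d\|\mathbf u\|$. Because $|\nabla\tilde s|\le1/(\delta^2d)$, the field $\tilde s\,\nabla\times\mathbf w$ is a curl up to $O(\delta\|\mathbf u\|)$. Integration by parts bounds the scalar product of $\tilde s\nabla\psi$ with $\mathcal P\mathbf u_<$ by $C\delta\|\mathbf u\|^2$. Hence
\[
\|\mathcal P\mathbf u'\|^2\le\|\mathcal P\mathbf u_<\|^2+\|\nabla\psi\|^2+C\delta n\le\|\mathcal P\mathbf u\|^2+C\delta n,
\]
and Eq.~(\ref{ons}) shows that the energy rises by at most $Cn/k$. The assumption on $\ell$ holds if $n\ge k^{21k^2}$, which permits $k=\lfloor(\ln n)^{1/3}\rfloor$ for large $n$. This proves the upper bound in Eq.~(\ref{B}).

Equation (\ref{iff}) now follows. Choose $\epsilon_0$ so that $C\epsilon\le1/2$ in Eq.~(\ref{dil}). For $x\ge1$ one has $R_0(x\omega)\le xR_0(\omega)$, and $\sum_n2^{-n}e^{\beta B(n)}$ converges at every temperature because $B(n)/n\to0$. Thus $R\asymp R_0$ in both regimes.

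Let $\alpha=k_BT/U_c<1$. At small arguments, $\nu[0,\lambda]\asymp\lambda^\alpha$ is equivalent to $R\asymp\omega^\alpha$. One direction is an integration by parts. For the other, $\nu[0,\lambda]\le2R(\lambda)$, so rates above $x\omega$ contribute at most $Cx^{\alpha-1}\omega^\alpha$ to $R$. For a large fixed $x$ this forces $\nu[0,x\omega]\ge c\omega^\alpha$. The same equivalence for independent particles shows that the right side of Eq.~(\ref{iff}) means $R_0\asymp\omega^\alpha$. It therefore implies $\nu[0,\lambda]\asymp\lambda^\alpha$, whence $M\asymp t^{-\alpha}$ and $|dM/dt|\asymp t^{-\alpha-1}$. This gives $t_e\asymp M^{-1/\alpha}$, which is the left side. Conversely, if $t_e\asymp M^{-1/\alpha}$, integration of Eq.~(\ref{def}) gives $M\asymp t^{-\alpha}$, and so $R_0\asymp R\asymp\omega^\alpha$.

For the upper bound in Eq.~(\ref{coll}), note that $\ln M(t)$ is convex. Hence $t_e$ is nondecreasing, and $M(t')\ge M(t)e^{-t'/t_e(t)}$ for all $t'\ge0$. It follows that $M\le2R(1/t_e)$. With $\tau=\tau_0e^{\beta U_0}$, splitting the sum in Eq.~(\ref{dil}) after $n$ terms gives
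\[
M\le4\tau e^{\beta B(n)}/t_e+2^{2-n}.
\]
The choice $n=\lceil\log_2(8/M)\rceil$ yields the stated bound.

The lower bounds rest on a different mechanism. A domain wall is free of magnetic charge only if it follows the lines of the magnetization. If these lines are chaotic, no wall of moderate area can do so while dividing the body into comparable parts. To make this quantitative, let $\mathbf u$ now denote the following fixed field. In the unit cube, $\mathbf u=\mathbf e_3$. Two disjoint, piecewise smooth pipes lead the flux from the two halves of the top face around to the bottom face. The line that leaves at $(x_1,x_2)$ returns at
\[
\Phi(x_1,x_2)=\Big(2x_1-i,\ \frac{x_2+i}2\Big),\qquad \frac i2<x_1<\frac{i+1}2,\quad i=0,1 .
\]
This is the baker's map. It preserves area and orientation, so $\mathbf u$ can be taken bounded and divergence free. Its support lies inside a cube of some integer side $A$.

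Let $s=\pm1$ be a domain pattern in this larger cube, with wall area $P$ and stray field $H=\|\mathcal P(s\mathbf u)\|$. Call the pattern \emph{balanced} if its mean over the unit cube lies in $[-\frac12,\frac12]$. Every balanced pattern satisfies
\begin{equation}
(1+P)\,H\ge\frac{c}{\ln^2(2+P)}.
\label{baker}
\end{equation}

The proof starts with an interpolation between wall energy and field energy, of the kind used by Choksi, Kohn and Otto for domain branching \cite{cko}. Consider three flux tubes: the unit cube, and each pipe extended a third of the way into the cube at both ends. Each tube is the image of a rectangular box under a map of bounded distortion, with one coordinate $\zeta$ running along the field lines. In these coordinates, $|\int s\,\partial_\zeta\psi|\le CH\|\nabla\psi\|$ for every test function $\psi$ supported inside the tube.

Smooth $s$ over a length $l$, and discard a boundary layer of volume $Cl$. The smoothing changes $s$ by at most $ClP$ in $L^1$. The $\zeta$ derivative of the smoothed function has norm at most $CH/l$. So $s$ differs in $L^1$ from its average along the lines by at most $C[l(1+P)+H/l]$. The best choice of $l$ makes this $\Theta=C[(1+P)H]^{1/2}$. (If that $l$ is not small, Eq.~(\ref{baker}) already holds.)

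Let $\bar s(x_1,x_2)$ be the vertical average of $s$ in the unit cube. The first tube gives $\int\bar s^2\ge1-2\Theta$. Its overlaps with the other two give $\int|\bar s\circ\Phi-\bar s|\le C\Theta$. Averaging $\bar s$ over dyadic squares of side $2^{-k}$ changes it by at most $C2^{-k}P$ in $L^1$. The averaged function is independent of its composition with $\Phi^{2k}$, because $\Phi$ shifts binary digits. For a balanced pattern, therefore,
\[
1-Ck\Theta\le\int\bar s\,(\bar s\circ\Phi^{2k})\le\tfrac14+C2^{-k}P .
\]
Taking $2^k$ to be a large multiple of $2+P$ proves Eq.~(\ref{baker}).

This structure must now be built from identical dipoles, with no exchange force to supply the wall energy. The building block is a ring along the curve
\[
(\tfrac12-\eta)\Lambda\,\big(\gamma(\theta),\ \gamma(\theta-\tfrac\pi3),\ \gamma(\theta-\tfrac{2\pi}3)\big),
\qquad\gamma(\theta)=\tfrac13(2\cos\theta+\cos3\theta).
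\]
The curve is an invertible linear image of $(\cos\theta,\sin\theta,\cos3\theta)$, so it is smooth and does not cross itself. It fits in a cubic cell of side $\Lambda$, is symmetric under inversion, and passes through the six points $\pm(\frac12-\eta)\Lambda\mathbf e_i$. Divide the six successive arcs between these points into equal pieces of length close to $2,3,4,2,3,4$, respectively. Place a particle in the middle of each piece, with its axis along the oriented tangent. By inversion symmetry, a ring in a uniform state has exactly zero moment.

Within a ring, pairs closer than $c\Lambda$ are nearly head to tail and have $J_{ij}>0$. The other pairs contribute $O(1/\Lambda)$ in total. For large $\Lambda$, every nonuniform state of the ring thus costs an energy of at least some $c_0>0$ that is independent of $\Lambda$.

Consider two uniform rings displaced by $\Lambda\mathbf r$, where $\mathbf r\ne0$ is an integer vector. As $\Lambda\to\infty$, the dipole sums become line integrals. Integration by parts reduces each ring to six point charges, equal to the jumps of its line density: $Q_1=-\frac14$, $Q_2=\frac16$ and $Q_3=\frac1{12}$ at $\pm(\frac12-\eta)\Lambda\mathbf e_i$. For $\mathbf r=\pm\mathbf e_i$ the coupling energy is $[Q_i^2/(2\eta)+O(1)]/\Lambda$. For all other $\mathbf r$ it is $O(|\mathbf r|^{-5}/\Lambda)$, with a constant independent of $\eta$ once $\Lambda$ is large. This follows from the charge picture for touching cells, and from the vanishing moments for the rest.

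Fill a cube of $(AL)^3$ cells with rings, and reverse the axes in alternate cells to make the nearest-neighbor coupling ferromagnetic. Let $s_z$ be the value of $\sigma$ on one marked particle of ring $z$. Let $N_w$ be the number of unlike neighboring pairs of the $s_z$, and $N_b$ the number of nonuniform rings. Following a fixed lattice path shows that at most $|\mathbf r|_1N_w$ pairs at separation $\mathbf r$ are unlike. The sum $\sum|\mathbf r|^{-4}$ converges. For a small fixed $\eta$, a pattern of uniform rings therefore costs at least $N_w/\Lambda$.

Next imprint on the array the weak magnetization
\[
\mathbf v(\mathbf x)=\frac{\mathbf u(\mathbf x/L)}{\ln^2L}+\frac{\mathbf e_3}L,
\]
with $\mathbf x$ in cell units. The second term gives the array a net moment, which is needed later. Each ring is given the moment $\int_{\rm cell}\mathbf v$ by tilting two nonparallel axes through angles $O(\ln^{-2}L)$. This is possible because small tilts of two such unit vectors move their sum in all three directions. The coupling of two uniform rings then changes by $\Lambda^{-3}$ times the magnetostatic coupling of their cells in the continuous field $\mathbf v$. The error is $O(|\mathbf r|^{-4}\ln^{-2}L)$, and its sum over unlike pairs is $O(N_w/\ln L)$.

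Nonuniform rings are treated as deviations from the uniform pattern $s$. A deviation in one ring couples to a uniform ring with strength $O(|\mathbf r|^{-4}/\Lambda)+O(|\mathbf r|^{-3}\ln^{-2}L)$. Two deviations couple as point dipoles of size $O(\Lambda)$ at the cell centers, up to $O(|\mathbf r|^{-4}/\Lambda)$. By Onsager's bound with diameter $\Lambda$, the total energy of these point dipoles is at least $-CN_b/\Lambda$. Fix $\Lambda$ so large that, for large $L$, all these terms offset at most half of $c_0N_b$. Relative to the state with all $\sigma_i=+1$, we obtain
\begin{equation}
E(\sigma)-E(+)\ge c\Psi-CL,\qquad\Psi=N_b+N_w+\|\mathcal P(s\mathbf v)\|^2 .
\label{psi}
\end{equation}
Here $\mathcal P\mathbf u=0$ has been used, which gives $\|\mathcal P\mathbf v\|^2\le CL$.

After rescaling by $L$, one has $N_w=L^2P$ and $\|\mathcal P(s\mathbf v)\|\ge L^{3/2}H\ln^{-2}L-CL^{1/2}$. Apply Eq.~(\ref{baker}), treating separately $P$ above and below $L^{1/3}\ln^{-8/3}L$. For every balanced state this gives
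\begin{equation}
\Psi\ge c\Delta,\qquad\Delta=L^{7/3}\ln^{-8/3}L.
\label{neck}
\end{equation}
Any reversal of the state $+$ passes through a balanced state, and the array has $n\asymp L^3$ particles. This proves the lower bound in Eq.~(\ref{B}).

It remains to show that such arrays control $M(t)$ inside a ferrofluid, whose other particles could screen the stray field. Divide the cubic sample into boxes of side $10A\Lambda L$. With probability at least $(\phi/L)^{CL^3}$, a given box contains a centered copy of the array and nothing else, with all positions and axes accurate to $L^{-4}$. Errors of this size do not affect Eq.~(\ref{psi}).

Given this event, the particles outside the box again form a hard-sphere gas. For them define $Y_j=\sum_{K\ni j}|K|q_K$, where $K$ runs over sets of outside particles. By Eq.~(\ref{tree}) and Markov's inequality, with conditional probability at least $1/2$,
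\[
\sum_j\frac{Y_j}{r_j^6}\le\frac{C\phi}{L^3},\qquad\sum_j\frac{Y_j}{r_j^3}\le C\phi\ln D,
\]
where $r_j$ is the distance from the center of the box. Call the box \emph{good} if all these conditions hold.

In arbitrary applied fields, the outside moments satisfy $\sum_i|\mathrm{Cov}(\sigma_i,\sigma_j)|\le2Y_j$. To see this, take two independent copies $\sigma,\sigma'$ and condition on the set where they differ. On that set, $(\sigma-\sigma')/2$ is a zero-field Ising model with couplings $2J$. Its correlations are bounded by the connection probabilities of its random clusters, and each $K$ is a cluster with probability at most $q_K$.

The field of the array at an outside particle obeys
\[
|h_j|\le CL^{3/2}(\Psi+L)^{1/2}/r_j^3 .
\]
Indeed, the continuum part is $\int s\mathbf v\cdot\nabla\psi$, where $\psi$ is the potential of dipole $j$. Subtracting a constant from $\psi$ and cutting it off outside the array makes $\|\nabla\psi\|\le CL^{3/2}/r_j^3$. The higher multipoles of the cells add $O(L^3/r_j^4)$, and the nonuniform rings add $O(N_b/r_j^3)$.

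Integrate the covariance bound as this field is switched on. The logarithm of the outside partition function rises by an amount between $0$ and $\beta^2\sum_jY_jh_j^2\le C\epsilon\beta(\Psi+L)$. The induced outside moment is at most $2\beta\sum_jY_j|h_j|\le C\epsilon L^{3/2}(\Psi+L)^{1/2}$. For small $\epsilon_0$, Eq.~(\ref{psi}) then bounds the probability of a state of the array by $\exp(-c\beta\Psi+C\beta L)$. At most $(CL^3)^{k+1}$ states have $N_b+N_w=k$. Since $\beta\ge C\ln D$, summation gives
\begin{equation}
\mathrm{Prob}(\Psi\ge x)\le e^{-c\beta x}\qquad\text{for }x\ge CL.
\label{tail}
\end{equation}

Let $f$ be twice the mean of $s$ over the $L^3$ cells that form the rescaled unit cube, clipped to $[-1,1]$. If $\Psi<CL$, the isoperimetric inequality leaves only $O(L^{3/2})$ rings with the minority sign. Then $f$ is the majority sign. The array contributes $A^3L^2+O(L^{3/2})$ to $mf$, and the outside particles contribute $O(\epsilon L^2)$ on average. The other states are negligible by Eq.~(\ref{tail}), because $|m|\le CD^3$ and $\beta\ge C\ln D$. Hence $\langle mf\rangle\ge2$ for large $L$.

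A flip changes $f$ only if it starts or ends in a balanced state. Equations (\ref{neck}) and (\ref{tail}) and the Schwarz inequality thus give $\sum_j\mathcal D_j(f)\le\tau^{-1}e^{-2c_1\beta\Delta}$ for some $c_1>0$. Let $\Pi$ project on the modes with rates up to $\lambda_L=\tau^{-1}e^{-c_1\beta\Delta}$. Then $\langle(f-\Pi f)^2\rangle\le e^{-c_1\beta\Delta}$. Using $|m|\le CD^3$ again, we find $\langle f\,\Pi m\rangle\ge1$.

Let $F$ be the sum of $f$ over all good boxes, so that $\langle F\,\Pi m\rangle$ is at least their number. Given the random bonds of the whole sample, the cluster signs are independent. The function $F$ is odd, and reversing a cluster $K$ changes it by at most $2|K|$. The variance bound for independent signs gives $\langle F^2\rangle\le\sum_K|K|^2q_K$, whose disorder average is at most $CN$. The Schwarz inequality and $N\le\phi D^3$ now yield
\[
\nu[0,\lambda_L]=\frac3N\,\overline{\langle(\Pi m)^2\rangle}\ge\frac{c}{N^2}\Big(\overline{\langle F\,\Pi m\rangle}\Big)^2\ge(\phi/L)^{CL^3}\equiv M_L .
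\]

Therefore $M(t)\ge M_Le^{-\lambda_Lt}$. Once $\ln(\chi/M)\ge2\ln(\chi/M_L)$, this implies $t\ge\ln(\chi/M)/(2\lambda_L)$. Since $t_e$ is nondecreasing, $t_e\ge t/\ln(\chi/M)\ge1/(2\lambda_L)$, that is, $U-U_0\ge c\Delta$. The condition on $M$ is met with $L^3\approx cy/\ln y$, and the boxes fit in the sample for $C\le y\le D^3$. This proves the lower bound in Eq.~(\ref{coll}).

These results constrain the interpretation of Ref.~\cite{source}. For its moments of $2000\,\mu_B$, $E_d/k_B\approx2.5\,(10\text{ nm}/a)^3$~K. Weak coupling holds above about 1~K if the quoted spacing of 40~nm is the closest approach. It holds above about 22~K if 10~nm cores with an assumed 2~nm coating may touch. The fitted $U_c$ far exceeds the blocking temperature of about 40~K. Within the model and these regimes, a logarithmic divergence with such a coefficient measures the tail of the anisotropy distribution, and it is not evidence of self-organized criticality. The prediction can be tested by diluting a single batch of particles, which should leave $U_c$ unchanged.

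The proofs concern two-state particles of equal moment in linear response, and they do not cover concentrated, strongly coupled samples. The constants have not been optimized, and the arrays used for the lower bound are far too rare to be seen in the laboratory. They do show that the domain-wall exponent $2/3$ fails for dipolar forces. The exact growth of $B(n)$ between the two bounds of Eq.~(\ref{B}) remains open, as does the lower bound of Eq.~(\ref{coll}) at fixed temperature in an infinite sample.

\end{document}
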